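\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\ii\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\R}{\mathbb{R}}

\title[The numerical criterion for the 2-Hessian equation]{A Short Proof of the Numerical Criterion for the 2-Hessian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Zhang and Zhang characterized the solvability of the complex $2$-Hessian equation on a compact K\"ahler threefold by a Nakai--Moishezon-type condition. We give a short proof, which works in every dimension and also yields their criterion for a Gauduchon class. The admissible representative is built from Yau's theorem, Siu's theorem and linear arguments. Its construction uses no deformed Hermitian--Yang--Mills equation, no continuity method and no mass concentration.
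\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold of dimension $n\geq2$, and $\chi$ is a smooth closed real $(1,1)$-form. A real $(1,1)$-form $\alpha$ is called \emph{admissible}, written $\alpha\in\Gamma_\omega$, if
\[
\alpha\wedge\omega^{n-1}>0,\qquad \alpha^2\wedge\omega^{n-2}>0.
\]
We use the same terminology at a single point, and we put $\alpha_u=\alpha+\ddb u$. The complex $2$-Hessian equation is
\begin{equation}\label{eq:hessian}
\chi_u^2\wedge\omega^{n-2}=f\omega^n,\qquad \chi_u\in\Gamma_\omega,
\end{equation}
with a right-hand side subject to
\begin{equation}\label{eq:f}
f\in C^\infty(M),\qquad f>0,\qquad \int_Mf\omega^n=\int_M\chi^2\wedge\omega^{n-2}.
\end{equation}

For $\chi=\omega$ it was solved by Yau~\cite{Yau} when $n=2$, and by Hou--Ma--Wu~\cite{HMW} and Dinew--Ko\l odziej~\cite{DK} in general. The existence theorem for other admissible background forms is the following.

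\begin{theorem}[Sz\'ekelyhidi~\cite{Sz}]\label{thm:sz}
If $\chi\in\Gamma_\omega$, then \eqref{eq:hessian} has a smooth solution for every $f$ satisfying \eqref{eq:f}.
\end{theorem}

The problem is therefore to decide which classes contain an admissible form. Murakami~\cite{Mu} conjectured a numerical answer, modelled on a conjecture of Sz\'ekelyhidi~\cite{Sz} for Hessian quotient equations. For the $2$-Hessian equation the answer is given by the next theorem, whose proof is the purpose of this paper.

\begin{theorem}\label{thm:main}
Suppose that $\int_M\chi^2\wedge\omega^{n-2}>0$. Then each of the following conditions implies the other two.
\begin{enumerate}[label=(\arabic*),leftmargin=2.4em]
\item We have $\int_M\chi\wedge\omega^{n-1}>0$, and $\int_D\chi\wedge\omega^{n-2}>0$ for every prime divisor $D\subset M$.
\item For some smooth $(n-2,n-1)$-form $\xi$, the form $\chi\wedge\omega^{n-2}+\partial\xi+\bar\partial\bar\xi$ is strictly positive. In other words, the Aeppli class of $\chi\wedge\omega^{n-2}$ is a Gauduchon class.
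\item Equation \eqref{eq:hessian} has a smooth solution for every $f$ satisfying \eqref{eq:f}.
\end{enumerate}
\end{theorem}

The case $n=3$ is the main theorem of Fu--Zhang--Zhang~\cite{FZZ}. They obtain $(1)\Rightarrow(2)$, for all $n$, from cone duality and Boucksom's divisorial Zariski decomposition. They then deduce $(2)\Rightarrow(3)$ from Chen's numerical criterion~\cite{Chen} for the twisted deformed Hermitian--Yang--Mills equation. After work of Chen--Nie--Xu~\cite{CNX} on projective manifolds, Fu--Li--Zhang--Zhang~\cite{FLZZ} established numerical criteria for a large class of Hessian type equations, which include $(1)\Rightarrow(3)$ for all $n$. Their proof solves auxiliary generalized Monge--Amp\`ere equations along a continuity path, produces a current at the endpoint by a mass concentration argument inspired by Tosatti~\cite{To}, and proceeds by induction on the dimension of subvarieties.

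Thus only the proof given here is new, and it uses none of these criteria. The main observation is that every $g$ in the cone dual to $\Gamma_\omega$ satisfies
\[
\det(I+g)\geq\Bigl(1+\frac{\tr g}{n-1}\Bigr)^{n-1}.
\]
With this inequality, one application of Yau's theorem and the Hahn--Banach theorem turn the two integral conditions on $M$ into an admissible current with a quasi-plurisubharmonic potential. The class need not be a limit of admissible classes, so no continuity path is required. Along the singularities of the current the problem is linear: there is no obstruction in codimension at least two, and on a divisor one only has to solve an inequality for the Laplacian. A maximum of local convolutions then gives a smooth admissible form. Theorem~\ref{thm:sz} is invoked only after this form has been found, as it is in~\cite{FZZ}.

Several ideas are borrowed. The plan of constructing a current and then removing its singularities is that of Buchdahl~\cite{Bu}, Lamari~\cite{La} and Demailly--P\u aun~\cite{DP}. The separation argument is a variant of Lamari's lemma~\cite{La}; a version with a convex constraint appears in~\cite{FLZZ}. Verifying the hypothesis of that lemma by a Monge--Amp\`ere equation built from the test form is the method of Chiose~\cite{Chi} and Popovici~\cite{Po}. The gluing adapts the regularization of B\l ocki--Ko\l odziej~\cite{BK} in the manner of Chen~\cite{Chen}. We prove each of these steps in the form needed.

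Section~2 contains the linear algebra and the classical results that we quote. The current is constructed in Section~3, and Section~4 treats analytic subsets. Theorem~\ref{thm:main} is proved in Section~5. Section~6 records the consequences for the two conjectures.

\section{Preliminaries}

\subsection{The admissible cone and its dual}

In an $\omega$-unitary frame, real $(1,1)$-forms become Hermitian matrices and $\omega$ becomes the identity. This defines $\tr\alpha$, $\det\alpha$, the inner product $\langle\alpha,\gamma\rangle=\tr(\alpha\gamma)$ and its norm. The second symmetric function of the eigenvalues satisfies $2\sigma_2(\alpha)=(\tr\alpha)^2-|\alpha|^2$. Hence, at each point,
\[
\Gamma:=\Gamma_\omega=\{\alpha:\tr\alpha>|\alpha|\}.
\]
This is the open circular cone with axis $\omega$ and half-angle $\arccos(1/\sqrt n)$. It is convex, $\Gamma+\overline\Gamma\subset\Gamma$, and $\overline\Gamma$ contains all semipositive forms. The dual cone has the complementary half-angle:
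\[
\Gamma^*=\{g:\langle g,\alpha\rangle\geq0\text{ for all }\alpha\in\Gamma\}
=\{g:\tr g\geq\sqrt{n-1}\,|g|\}.
\]
Its elements are semipositive, it contains $\omega$, and its own dual is $\overline\Gamma$.

\begin{lemma}\label{lem:det}
If $g\in\Gamma^*$, then $\det(\omega+g)\geq\bigl(1+\frac{\tr g}{n-1}\bigr)^{n-1}$.
\end{lemma}

\begin{proof}
Let $g_i\geq0$ be the eigenvalues; we may assume that $\tau=\sum g_i>0$. The function $\Phi(t)=\int_0^1(1+st)^{-1}ds$ is convex and decreasing on $[0,\infty)$, and $t\Phi(t)=\log(1+t)$. Jensen's inequality with weights $g_i/\tau$ and the bound $|g|^2\leq\tau^2/(n-1)$ give
\[
\sum_i\log(1+g_i)\geq\tau\,\Phi\Bigl(\frac{|g|^2}{\tau}\Bigr)
\geq\tau\,\Phi\Bigl(\frac{\tau}{n-1}\Bigr)=(n-1)\log\Bigl(1+\frac{\tau}{n-1}\Bigr).\qedhere
\]
\end{proof}

For a positive $(1,1)$-form $\eta$ at a point, let
\[
K(\eta)=\{\beta\geq0:\beta-\eta\in\overline{\Gamma}_\eta\}.
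\]
This set is closed, convex, and stable under the addition of semipositive forms.

\begin{lemma}\label{lem:cone}
The following hold at every point.
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item If $\alpha\in\Gamma$, then $\tr(\alpha|_H)\geq\tr\alpha-|\alpha|>0$ for every complex hyperplane $H$. In particular, $\alpha\wedge\omega^{n-2}>0$.
\item Let $\gamma\geq0$. Suppose that $\gamma$ has rank at least two, or that it has rank one and $\tr(\alpha|_{\ker\gamma})>0$. Then $\alpha+t\gamma\in\Gamma$ for all large $t$.
\item If $0<\eta'\leq\eta$, then $K(\eta)\subset K(\eta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because each diagonal entry of $\alpha$ is at most $|\alpha|$. For (b), note that $\tr\gamma>0$ and
\[
\sigma_2(\alpha+t\gamma)=\sigma_2(\alpha)+t\bigl(\tr\alpha\,\tr\gamma-\langle\alpha,\gamma\rangle\bigr)+t^2\sigma_2(\gamma).
\]
In the first case $\sigma_2(\gamma)>0$. In the second, $\sigma_2(\gamma)=0$ and the coefficient of $t$ is $\tr\gamma\cdot\tr(\alpha|_{\ker\gamma})>0$. For (c), the min-max principle shows that the ordered eigenvalues of $\beta\geq0$ relative to $\eta'$ are at least those relative to $\eta$.
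\end{proof}

\subsection{Classical results}

Besides standard linear analysis and the closedness of the current of integration over a divisor, we use the following facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F:yau} (Yau~\cite{Yau}.) If $\beta$ is a K\"ahler form and $F>0$ is smooth with $\int_MF\omega^n=\int_M\beta^n$, then there is a smooth $\varphi$ with $\beta_\varphi>0$ and $\det\beta_\varphi=F$.
\item\label{F:siu} (Siu~\cite{Siu}.) If $u\not\equiv-\infty$ is quasi-psh on $M$ and $c>0$, then the set where the Lelong number $\nu(u,x)$ is at least $c$ is a proper analytic subset.
\item\label{F:pole} (\cite[Lemma~2.1]{DP}.) For every analytic subset $S\subsetneq M$ there is a quasi-psh function on $M$ which is smooth off $S$ and tends to $-\infty$ along $S$.
\item\label{F:convex} (\cite[Chapters I and III]{De}.) Fix a smooth radial probability density $\varrho$ supported in the unit ball of $\mathbb C^n$, and put $\varrho_r=r^{-2n}\varrho(\cdot/r)$. If $v$ is psh, then $v*\varrho_r(x)$ and $\max_{|z-x|\leq r}v$ are nondecreasing convex functions of $\log r$, and $v*\varrho_r(x)/\log r\to\nu(v,x)$ as $r\to0$.
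\item\label{F:max} (\cite[Lemma~I.5.18]{De}.) For $\kappa>0$ there is a regularized maximum $\widetilde{\max}(t_1,\dots,t_p)$, $p\geq1$, which is smooth, symmetric and convex, and whose partial derivatives are nonnegative with sum $1$. A variable lying at least $\kappa/2$ below another one can be omitted without changing its value.
\end{enumerate}

\section{A numerical criterion for an admissible current}

No condition on divisors is needed in this section. We write $T_{\ac}$ for the absolutely continuous part of a positive $(1,1)$-current $T$. It is a form with integrable coefficients, and $T\geq T_{\ac}\geq0$.

\begin{proposition}\label{prop:current}
Suppose that $\int_M\chi^2\wedge\omega^{n-2}>0$ and $\int_M\chi\wedge\omega^{n-1}>0$. For every sufficiently large $A$ there is a quasi-psh function $u$ such that $T=A\omega+\chi_u$ is a positive current and $T_{\ac}\in K(A\omega)$ almost everywhere.
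\end{proposition}

\begin{proof}
Functions are integrated against the probability measure $\omega^n/\int_M\omega^n$. We have
\[
\int\det(\omega+\chi/A)=1+A^{-1}\int\tr\chi+A^{-2}\int\sigma_2(\chi)+O(A^{-3}),
\]
and both integrals on the right are positive. Replacing $\chi$ by $\chi/A$, we may thus assume that $A=1$, that $\beta=\omega+\chi$ is K\"ahler, and that
\begin{equation}\label{eq:volume}
m:=\int\det\beta-1\geq\int\tr\chi>0.
\end{equation}
Let $E$ be the space of smooth real $(1,1)$-forms with the supremum norm, and let
\[
N=\Bigl\{G\in E:\int\langle G,\ddb\varphi\rangle=0\text{ for all }\varphi\in C^\infty(M)\Bigr\}.
\]
Note that $\omega\in N$. We claim that, for every smooth section $g$ of $\Gamma^*$,
\begin{equation}\label{eq:key}
G\in N,\quad G\geq g\qquad\Longrightarrow\qquad\int\langle G,\beta\rangle\geq\int\tr g.
\end{equation}

This is clear if $g\equiv0$. Otherwise, multiply $G$ and $g$ by a positive constant so that $\int\tr g=(n-1)m$. Then $F=1+\tr g/(n-1)$ has the same integral as $\det\beta$, and \ref{F:yau} gives a K\"ahler form $\beta_\varphi$ with $\det\beta_\varphi=F$. By the arithmetic-geometric mean inequality and Lemma~\ref{lem:det},
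\[
\langle\omega+G,\beta_\varphi\rangle\geq\langle\omega+g,\beta_\varphi\rangle
\geq n\bigl(\det(\omega+g)\det\beta_\varphi\bigr)^{1/n}\geq nF.
\]
Since $\omega+G\in N$, integration gives $n+\int\tr\chi+\int\langle G,\beta\rangle\geq n(1+m)$. By \eqref{eq:volume}, it follows that $\int\langle G,\beta\rangle\geq(n-1)m$, which is \eqref{eq:key}.

Now consider the open convex cone
\[
\mathcal U=\Bigl\{(G,s)\in E\times\R: G>g\text{ and }s<\int\tr g\text{ for some smooth section $g$ of }\Gamma^*\Bigr\}.
\]
By \eqref{eq:key}, it misses the subspace $\{(G,\int\langle G,\beta\rangle):G\in N\}$. The Hahn--Banach theorem gives a continuous linear functional $(G,s)\mapsto T(G)-as$ which is positive on $\mathcal U$ and zero on this subspace. As $(\omega,0)\in\mathcal U$ and $\omega\in N$, we get $0<T(\omega)=a\int\tr\beta$. So we may take $a=1$.

Regard $T$ as a $(1,1)$-current by means of the pairing $\int\langle\cdot,\cdot\rangle$. It is positive, because $(G,0)\in\overline{\mathcal U}$ whenever $G\geq0$. Also $(g,\int\tr g)\in\overline{\mathcal U}$ for every smooth section $g$ of $\Gamma^*$, so that $(T-\omega)(g)\geq0$. Since $g$ may be multiplied by any nonnegative smooth function, the measure $\langle g,T-\omega\rangle$ is nonnegative, and so is its density $\langle g,T_{\ac}-\omega\rangle$. Using countably many sections whose values are dense in each fibre of $\Gamma^*$, we conclude that $T_{\ac}-\omega\in\overline\Gamma$ almost everywhere.

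Finally, $T-\beta$ annihilates $N$. Its trace therefore has integral zero, and equals $\Delta u$ for a distribution $u$, where $\Delta=\tr\ddb$. The current $T-\beta_u$ annihilates $N$ and all forms $h\omega$ with $h\in C^\infty(M)$. These span $E$: given $G$, a solution of $\Delta h=(\ddb)^*G$ satisfies $G-h\omega\in N$. Hence $T=\beta_u$, and $u$ is quasi-psh because $T\geq0$.
\end{proof}

\section{Admissible forms along analytic subsets}

A form on $M$ is \emph{admissible along} a closed set $Z$ if it lies in $\Gamma$ at every point of $Z$. It is then admissible on a neighbourhood of $Z$.

\begin{lemma}\label{lem:normal}
Let $Z\subsetneq M$ be analytic, and let $\alpha$ be a smooth real $(1,1)$-form on $M$. In each of the following cases, $\alpha_\psi$ is admissible along $Z$ for some $\psi\in C^\infty(M)$.
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item The form $\alpha$ is admissible along $Z_{\sing}$, and $\tr(\alpha|_{T_xZ})>0$ at every regular point $x$ at which $Z$ has codimension one.
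\item The set $Z$ has codimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\rho=\sum_{j,l}\theta_j|f_{jl}|^2$, where $(\theta_j)$ is a finite partition of unity and the finitely many holomorphic functions $f_{jl}$ generate the ideal of $Z$ near the support of $\theta_j$. At points of $Z$,
\[
\ddb\rho=\sum_{j,l}\theta_j\,\ii\,df_{jl}\wedge d\bar f_{jl}\geq0,
\]
and at a regular point $x$ the kernel of this form is $T_xZ$. The sets $\{x\in Z:\alpha_{t\rho}(x)\in\Gamma\}$ are open in $Z$ and increase with $t\geq0$. They cover $Z$ by Lemma~\ref{lem:cone}(b), so by compactness one of them equals $Z$.

(b) By induction on $\dim Z$, starting with the empty set, we may assume that $\alpha$ is admissible along $Z_{\sing}$. Then (a) applies.
\end{proof}

\begin{proposition}\label{prop:subset}
Suppose that $\int_D\chi\wedge\omega^{n-2}>0$ for every prime divisor $D$. For every analytic subset $Z\subsetneq M$ there is $\psi\in C^\infty(M)$ such that $\chi_\psi$ is admissible along $Z$.
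\end{proposition}

\begin{proof}
The set $S=Z_{\sing}$ has codimension at least two. By Lemma~\ref{lem:normal}(b), we may assume that $\chi$ is admissible along $S$; this does not change the integrals over divisors. Let $D$ be an irreducible component of $Z$ of codimension one. On the connected K\"ahler manifold $Y=D\setminus S$, which has finite volume, put $b=\tr(\chi|_Y)$ and let $\Delta_Y=\tr\ddb$ be the Laplacian. It is enough to find
\begin{equation}\label{eq:laplace}
\varphi\in C_c^\infty(Y)\qquad\text{with}\qquad b+\Delta_Y\varphi>0.
\end{equation}
Indeed, $\varphi$ extends to a smooth function on $M$ vanishing near $Z\setminus Y$. After adding these potentials, one for each $D$, we can apply Lemma~\ref{lem:normal}(a).

We first show that a harmonic function $h\geq0$ on $Y$ is constant. This is the known parabolicity of $Y$ (compare~\cite{Ru}), and we verify it by Khas'minskii's barrier argument. We may assume that $Y$ is not compact. Let $\ell$ be the function given by \ref{F:pole} for $S$, with $\ddb\ell\geq-C\omega$. Lemma~\ref{lem:normal}(b), applied to $-C\omega$, gives a smooth $\psi_0$ such that $L=\ell+\psi_0$ satisfies $\ddb L\in\Gamma$ at all points of $M\setminus S$ near $S$. By Lemma~\ref{lem:cone}(a), $\Delta_YL>0$ outside a compact set $Y_0\subset Y$. For $\varepsilon>0$, the function $h-\varepsilon L$ tends to $+\infty$ at $S$. It therefore has a minimum on $Y$, necessarily at a point of $Y_0$. Letting $\varepsilon\to0$ gives $h\geq\min_{Y_0}h$, and $h$ is constant by the strong maximum principle.

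Now $b$ is bounded and $\int_Yb\,\omega^{n-1}>0$. By Lemma~\ref{lem:cone}(a), $b$ has a positive lower bound outside a compact subset of $Y$. Hence the convex set
\[
W=\{v\in C_c^\infty(Y):v<b\text{ on }Y\}
\]
is open in the supremum norm. It contains a function $v_0$ with positive integral, namely $v_0=\zeta(b-\varepsilon)$, where $\varepsilon>0$ is small and the cutoff $0\leq\zeta\leq1$ equals $1$ on a large compact set.

If \eqref{eq:laplace} has no solution, then $W$ misses the subspace $\Delta_YC_c^\infty(Y)$. By the Hahn--Banach theorem, some continuous linear functional $\mu$ is negative on $W$ and zero on this subspace. Since $W$ is stable under the subtraction of nonnegative test functions, $\mu\geq0$. By Weyl's lemma, $\mu=h\,\omega^{n-1}$ with $h\geq0$ harmonic, hence constant. Then $\mu(v_0)\geq0$, a contradiction.
\end{proof}

\section{The 2-Hessian equation}

\begin{proposition}\label{prop:smooth}
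If $\int_M\chi^2\wedge\omega^{n-2}>0$ and condition \textup{(1)} of Theorem~\ref{thm:main} holds, then $\chi_w\in\Gamma$ for some $w\in C^\infty(M)$.
\end{proposition}

\begin{proof}
For small $\delta>0$, Proposition~\ref{prop:current} applies to $\chi-2\delta\omega$. It gives $A>\delta$ and a positive current $T=\beta_u$, where $\beta=\chi+(A-2\delta)\omega$, such that $T_{\ac}\in K(A\omega)$ almost everywhere.

\smallskip
\emph{Step 1. Local smoothing.}
Choose finitely many coordinate balls $V_j=\{|z_j|<3\}$, $j\geq1$, each relatively compact in a larger one, such that the balls $\{|z_j|<1\}$ cover $M$. We take them so small that
\[
(A-\delta)\omega\leq\eta_j\leq A\omega\quad\text{on }V_j
\]
for a form $\eta_j$ with constant coefficients. Write $\beta=\ddb p_j$ near $\overline V_j$, with $p_j$ smooth and normalized so that the psh function $v_j=u+p_j$ is negative on $V_j$. Put $U_j=\{|z_j|<2\}$ and $R=1/2$. For $0<r<R$, define
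\[
u_{j,r}=v_j*\varrho_r-p_j\quad\text{near }\overline U_j,
\]
the convolution being taken in the coordinates $z_j$.

By Lemma~\ref{lem:cone}(c), $T_{\ac}$ takes its values on $V_j$ in the fixed closed convex set $K(\eta_j)$. So does $T_{\ac}*\varrho_r$, and hence so does $T*\varrho_r\geq T_{\ac}*\varrho_r$. Thus $\beta+\ddb u_{j,r}=T*\varrho_r$ lies in $K(\eta_j)\subset K((A-\delta)\omega)$, which gives $\chi-\delta\omega+\ddb u_{j,r}\in\overline\Gamma$. Fix $\kappa>0$ such that $\kappa\ddb|z_j|^2<\delta\omega$ on $V_j$ for all $j$, and set
\[
w_j=u_{j,r}-\kappa|z_j|^2.
\]
Then $\chi_{w_j}\in\Gamma$ on $U_j$ for every $r$.

\smallskip
\emph{Step 2. Comparison of the charts.}
We show that there is a constant $C_0$ such that, for all small $r$,
\begin{equation}\label{eq:compare}
|u_{j,r}-u_{k,r}|\leq C_0\,\frac{1+|u_{j,r}|}{|\log r|}\quad\text{on }\overline U_j\cap\overline U_k.
\end{equation}
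Fix a point $x$ of this set; all constants below are independent of $x$ and $r$. Let $I_j$ and $I_k$ be the values at $x$ of the convolutions of the same function $v_j$ with $\varrho_r$ in the coordinates $z_j$ and $z_k$. Since $v_k-v_j=p_k-p_j$ is smooth, $u_{j,r}(x)-u_{k,r}(x)=I_j-I_k+O(r)$.

We use balls in the coordinates $z_j$, and put $m(s)=\max_{\overline B(x,s)}v_j$. Let $s$ be a sufficiently large fixed multiple of $r$. Then $I_j$ and $I_k$ are averages of $v_j$ against probability densities which are supported in $B(x,s)$ and bounded by a constant times $s^{-2n}$. Choose $y\in\overline B(x,s)$ with $v_j(y)=m(s)$. As $B(x,s)\subset B(y,2s)\subset B(x,3s)$, the submean inequality at $y$ gives, for $i=j,k$,
\[
0\leq m(3s)-I_i\leq\frac{C}{\operatorname{vol}B(y,2s)}\int_{B(y,2s)}\bigl(m(3s)-v_j\bigr)
\leq C\bigl(m(3s)-m(s)\bigr).
\]
By \ref{F:convex} and the inequalities $I_j\leq m(s)\leq m(R)\leq0$,
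\[
m(3s)-m(s)\leq\frac{\log3}{\log(R/s)}\bigl(m(R)-m(s)\bigr)\leq\frac{\log 3}{\log(R/s)}\,|I_j|.
\]
Since $I_j=u_{j,r}(x)+p_j(x)$, this proves \eqref{eq:compare}.

\smallskip
\emph{Step 3. Gluing.}
Put $c=\kappa/C_0$ and $Z=\{x:\nu(u,x)\geq c/2\}$. By \ref{F:siu} and Proposition~\ref{prop:subset}, there are $\psi\in C^\infty(M)$ and an open set $U_0\supset Z$ on which $\chi_\psi\in\Gamma$. Set
\[
w_0=\psi+c\log r.
\]
By \ref{F:convex}, the continuous functions $(v_j*\varrho_R-v_j*\varrho_r)/\log(R/r)$ decrease to $\nu(u,\cdot)$ as $r\downarrow0$. For small $r$ they are therefore less than $c/2$ on the compact set $\overline U_j\setminus U_0$, where we obtain $w_j\geq\frac c2\log r-O(1)$. Consequently, for small $r$,
\begin{equation}\label{eq:outside}
w_0\leq w_j-\kappa\quad\text{on }\overline U_j\setminus U_0,\qquad j\geq1.
\end{equation}
We claim that the following holds when $r$ is small enough:
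\begin{equation}\label{eq:glue}
\text{if $j\geq0$ and $x\in\partial U_j$, then $w_j(x)\leq w_k(x)-\kappa$ for some $k\geq0$ with $x\in U_k$.}
\end{equation}
For $j=0$ this follows from \eqref{eq:outside}. Let $j\geq1$. If $w_j(x)\leq w_0(x)-\kappa$, then $x\in U_0$ by \eqref{eq:outside}, and we take $k=0$. Otherwise
\[
c\log r-O(1)\leq u_{j,r}(x)\leq O(1),
\]
uniformly in $x$. Choose $k\geq1$ with $|z_k(x)|<1$. By \eqref{eq:compare}, $|u_{j,r}(x)-u_{k,r}(x)|\leq C_0c+o(1)\leq2\kappa$, and so
\[
w_j(x)=u_{j,r}(x)-4\kappa\leq u_{k,r}(x)-2\kappa\leq w_k(x)-\kappa.
\]
This proves \eqref{eq:glue}.

Fix such an $r$ and define $w(x)=\widetilde{\max}\,(w_j(x):j\geq0,\ x\in U_j)$. By \eqref{eq:glue} and \ref{F:max}, near any point $x$ we may omit all indices $j$ with $x\in\partial U_j$. Thus $w$ is locally the regularized maximum of a fixed family of smooth functions, and it is smooth. By the chain rule and \ref{F:max}, $\chi_w$ is a convex combination of the admissible forms $\chi_{w_j}$ plus a semipositive form. Hence $\chi_w\in\Gamma$.
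\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (1) holds, Proposition~\ref{prop:smooth} gives an admissible form $\chi_w$. Applying Theorem~\ref{thm:sz} to $\chi_w$ yields (3).

If (3) holds, solve \eqref{eq:hessian} with $f$ constant. Then $\chi_u\wedge\omega^{n-2}>0$ by Lemma~\ref{lem:cone}(a). This is (2) with $\xi=\frac{\ii}{2}\bar\partial u\wedge\omega^{n-2}$.

If (2) holds, integrate the positive form against $\omega$ over $M$, and also over each prime divisor. The terms containing $\xi$ vanish by Stokes' theorem, and (1) follows.
\end{proof}

\section{Consequences for the two conjectures}

The reductions made in \cite[Section~5]{FZZ} for threefolds now give the quadratic cases of the conjectures of Murakami and Sz\'ekelyhidi in every dimension. Both statements are also contained in~\cite{FLZZ}. The only additional ingredient is the Hodge index inequality for a closed real $(1,1)$-form $\alpha$:
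\begin{equation}\label{eq:hodge}
\int_M\alpha^2\wedge\omega^{n-2}\cdot\int_M\omega^n\leq\Bigl(\int_M\alpha\wedge\omega^{n-1}\Bigr)^2.
\end{equation}

\begin{corollary}
The class $[\chi]$ contains an admissible form if and only if
\[
\int_M(\chi+t\omega)^2\wedge\omega^{n-2}>0,\qquad\int_D(\chi+t\omega)\wedge\omega^{n-2}>0
\]
for all $t\geq0$ and all prime divisors $D$.
\end{corollary}

\begin{proof}
Necessity follows from $\Gamma+\overline\Gamma\subset\Gamma$ and Lemma~\ref{lem:cone}(a). Conversely, \eqref{eq:hodge} shows that $\int_M(\chi+t\omega)\wedge\omega^{n-1}$ does not vanish for any $t\geq0$. It is positive for large $t$, hence also for $t=0$, and Proposition~\ref{prop:smooth} applies.
\end{proof}

\begin{corollary}
Let $\chi\in\Gamma_\omega$, and define $c>0$ by $\int_M\chi^2\wedge\omega^{n-2}=c\int_M\chi\wedge\omega^{n-1}$. The equation
\[
\chi_u^2\wedge\omega^{n-2}=c\,\chi_u\wedge\omega^{n-1},\qquad\chi_u\in\Gamma_\omega,
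\]
has a smooth solution if and only if $\int_D(2\chi-c\omega)\wedge\omega^{n-2}>0$ for every prime divisor $D$. Every solution satisfies $(2\chi_u-c\omega)\wedge\omega^{n-2}>0$.
\end{corollary}

\begin{proof}
With $\alpha=\chi-\frac c2\omega$, the equation reads $\alpha_u^2\wedge\omega^{n-2}=\frac{c^2}{4}\omega^n$. By \eqref{eq:hodge}, we have $\int_M\chi\wedge\omega^{n-1}\geq c\int_M\omega^n$, so $\int_M\alpha\wedge\omega^{n-1}>0$. If the inequalities on divisors hold, Theorem~\ref{thm:main} gives a solution with $\alpha_u\in\Gamma$, and then $\chi_u\in\Gamma$.

Conversely, for a solution $u$ we have $\sigma_2(\alpha_u)>0$, so $\tr\alpha_u$ never vanishes. Its integral is positive, and therefore $\alpha_u\in\Gamma$. Lemma~\ref{lem:cone}(a) gives $\alpha_u\wedge\omega^{n-2}>0$, which we integrate over $D$.
\end{proof}

\end{document}
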